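\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newlist{enumalpha}{enumerate}{1}
\setlist[enumalpha,1]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Dp}{\lfloor D/p\rfloor}
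\newcommand{\Fasc}{F^{\asc}}

\title{Counting wild abelian extensions by induction on the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite abelian $p$-group. Gundlach recently proved that the sub-$G$-extensions of a global function field of characteristic~$p$, counted by the jumps in the exponents of their ramification groups, have a rational multivariate generating function. We give a short proof of this theorem, including its explicit form, by expressing the generating function for $G$ in terms of the one for $pG$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global function field $K$ of characteristic $p$, with constant field $\F_q$ and absolute Galois group $\Gamma_K$, and a finite abelian group $G$, written additively. As in \cite{Gun26b}, a \emph{sub-$G$-extension} of $K$ is a continuous homomorphism $\Gamma_K\to G$, surjective or not. These form a group $\Hom(\Gamma_K,G)$.

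For $p\nmid|G|$, such extensions were counted by Wright \cite{Wri89} (by discriminant) and by Wood \cite{Woo10} (by conductor). In the wild case, the conductor was studied by Lagemann \cite{Lag12,Lag15} and He \cite{He26}, and the discriminant of elementary abelian extensions by Potthast \cite{Pot}. Gundlach \cite{Gun26a} discovered that for $p$-groups and $K=\F_q(T)$, a slight modification of the conductor leads to a rational generating function. In \cite{Gun26b}, he extended this to every $K$ and to several height functions at once. The purpose of this note is to give a simpler proof of the latter result.

From now on, $G$ has exponent $p^e$. The \emph{Artin--Schreier conductor} of $\varphi\in\Hom(\Gamma_K,G)$ is the effective divisor
\[
	\asc(\varphi):=\sum_{P}\inf\{v\in\R_{\geq0}:\varphi(\Gamma_{K_P}^v)=0\}\cdot P,
\]
where $P$ runs through the places of $K$ and $(\Gamma_{K_P}^v)_v$ is the upper ramification filtration at $P$. The divisor called $\operatorname{exjump}_i(\varphi)$ in \cite{Gun26b} is $\asc(p^i\varphi)$, since $\varphi$ maps a subgroup into the $p^i$-torsion $G[p^i]$ exactly when $p^i\varphi$ kills it. The height functions of that article are therefore
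\[
	n_i(\varphi):=\deg\bigl(\asc(p^i\varphi)-p\cdot\asc(p^{i+1}\varphi)\bigr)
	\qquad\textnormal{for }i=0,\dots,e-1.
\]
They are nonnegative integers (see Section~\ref{sn:cft}). The main theorem is:

\begin{theorem}[{\cite[Theorem~1.1]{Gun26b}}; see Theorem~\ref{thm:main} for the explicit form]\label{thm:intro-main}
	For every $K$ and every finite abelian group $G$ of exponent $p^e$, the power series
	\[
		F_G(X_0,\dots,X_{e-1}):=\frac1{|G|}\sum_{\varphi\in\Hom(\Gamma_K,G)}\prod_{i=0}^{e-1}X_i^{n_i(\varphi)}
	\]
	has integer coefficients and is a rational function.
\end{theorem}

The more precise statement \cite[Theorem~6.3]{Gun26b} is recovered as Corollary~\ref{cor:characters}. Our proof also bounds the degrees of the polynomials in that formula in terms of the genus of $K$, and it gives the single-variable count directly:

\begin{theorem}[{\cite[Theorem~1.2]{Gun26b}}; see Theorem~\ref{thm:asc}]\label{thm:intro-asc}
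	If $G\neq0$ and $a:=1+\dim_{\F_p}G[p]$, then for some $C>0$, the number of $\varphi\in\Hom(\Gamma_K,G)$ with $\deg\asc(\varphi)=n$ is asymptotic to $Cq^{an}$ as $n\to\infty$.
\end{theorem}

\subsection*{Notation}

We write $g_K$ for the genus, $\A_K^\times$ for the idele group, and $\Pic_K\simeq\Z\times\Pic_K^0$ for the divisor class group of $K$; the group $\Pic_K^0$ is finite. The ring of integers of the completion $K_P$ is $\cO_P=\kappa_P\llbracket\pi_P\rrbracket$, where $\kappa_P\supseteq\F_q$ is the field with $q^{\deg P}$ elements, and $U_P^k:=1+\pi_P^k\cO_P$ for $k\geq1$. The letters $D,E$ always denote effective divisors. For $D=\sum_PD_P\cdot P$, we put
\[
	\Dp:=\sum_P\lfloor D_P/p\rfloor\cdot P
	\qquad\textnormal{and}\qquad
	\tau(D):=\deg D-\deg\Dp.
\]
The zeta function $Z(X):=\sum_EX^{\deg E}=\prod_P(1-X^{\deg P})^{-1}$ is rational \cite[Chapter~5]{Sti09}. We abbreviate $m:=\dim_{\F_p}G[p]$ and $h(G):=|{\Hom(\Pic_K^0,G)}|$. The trivial group is allowed, with $e=0$ and $F_G=1$.

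\subsection*{Strategy of proof}

The proof in \cite{Gun26b}, which is the only earlier one we know, writes $F_G$ as a sum of Euler products indexed by the characters of $\Ext^1_\Z(\Pic_K^0,G)$. It then evaluates the multivariate Euler factors, using coordinates on the local unit groups, a comparison of two filtrations of the Ext group, and two downward inductions.

We bypass these steps by sorting the maps $\varphi$ according to $\psi=p\varphi\in\Hom(\Gamma_K,pG)$, which determines all heights of $\varphi$ except $n_0(\varphi)$. The number of lifts $\varphi$ of $\psi$ with $\asc(\varphi)\leq D$ is controlled by the $p$-th power map between two ray class groups. This map is injective for $\deg D>2g_K-2$, and then every $\psi$ with $p\asc(\psi)\leq D$ has exactly $|G[p]|\cdot q^{m\tau(D)}$ such lifts. Summing over $\psi$ and $D$ expresses $F_G$ through $F_{pG}$, with a polynomial correction from the finitely many remaining $D$ (Theorem~\ref{thm:recursion}).

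Several ingredients have appeared before. Lemma~\ref{lem:selmer} is an idelic version of \cite[Proposition~4.1, Lemmas~4.2 and~4.4]{Lag12}, and the argument with logarithmic differentials, also used in \cite{Gun26b}, is Lagemann's. He likewise splits off finitely many exceptional moduli when counting elementary abelian extensions \cite[Sections~5 and~6]{Lag12}. The importance of dividing the modulus by $p$ when extracting $p$-th roots is pointed out in \cite[Remark~5.7]{Gun26b}. Finally, counting extensions fiber by fiber over a quotient group is a standard method; see \cite{KM04} and, for wild extensions, \cite{GS25}. What we add is the observation that the quotient $G/G[p]\simeq pG$ gives an exact recursion for Gundlach's heights.

\section{The Selmer groups}

For any $D$, consider the open subgroup of unit ideles that are constant modulo $\pi_P^{D_P+1}$ at each place $P$, and the associated class group:
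\[
	V_D:=\prod_P\kappa_P^\times\cdot U_P^{D_P+1},
	\qquad
	A_D:=\A_K^\times/K^\times V_D.
\]
Thus $V_0=\prod_P\cO_P^\times$ and $A_0=\Pic_K$. Since $K^\times\cap V_0=\F_q^\times\subseteq V_D$, the projection $A_D\to A_0$ has kernel $V_0/V_D$, of order $q^{\deg D}$. Hence the degree zero subgroup $A_D^0$ satisfies
\begin{equation}\label{eq:order}
	A_D\simeq\Z\times A_D^0
	\qquad\textnormal{and}\qquad
	|A_D^0|=q^{\deg D}\cdot|{\Pic_K^0}|.
\end{equation}
The identity $(\sum_ia_i\pi_P^i)^p=\sum_ia_i^p\pi_P^{pi}$ shows that for every idele $x$,
\begin{equation}\label{eq:frobenius}
	x^p\in V_D\quad\Longleftrightarrow\quad x\in V_{\Dp}.
\end{equation}
In particular, the following map is well defined.

\begin{definition}
	The \emph{Selmer group} $S_D$ is the kernel of the homomorphism
	\[
		\theta_D:A_{\Dp}\to A_D,\qquad[x]\mapsto[x^p].
	\]
\end{definition}

Composing $\theta_D$ with the projection $A_D\to A_{\Dp}$, in either order, gives the $p$-th power map. So $S_D$ is a finite $\F_p$-vector space, $\theta_D$ has image $A_D^p$, and $S_0=\Pic_K[p]$.

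\begin{lemma}[cf.\ {\cite[Section~4]{Lag12}}]\label{lem:selmer}
	For every $D$, the following hold:
	\begin{enumalpha}
	\item\label{item:index}
		$[A_D:A_D^p]=p\cdot q^{\tau(D)}\cdot|S_D|$.
	\item\label{item:vanishing}
		If $\deg D>2g_K-2$, then $S_D$ is trivial.
	\item\label{item:embedding}
		The projection $A_{\Dp}\to A_0$ embeds $S_D$ into $S_0$.
	\end{enumalpha}
\end{lemma}
\begin{proof}
	The map $\theta_D$ multiplies degrees by $p$. Its kernel thus lies in $A^0_{\Dp}$, and its cokernel has order
	\[
		p\cdot\bigl[A_D^0:\theta_D(A^0_{\Dp})\bigr]=p\cdot|S_D|\cdot|A_D^0|/|A^0_{\Dp}|.
	\]
	By \eqref{eq:order}, this proves (a).

	Now let $[x]\in S_D$ be nontrivial and write $x^p=fu$ with $f\in K^\times$ and $u\in V_D$. Then $f$ is not a $p$-th power in $K$, because $f=y^p$ would give $x/y\in V_{\Dp}$ by \eqref{eq:frobenius}, and so $[x]=1$. Hence the differential $\mathrm df/f$ is nonzero, and its divisor has degree $2g_K-2$ (see \cite[Chapter~4]{Sti09}). At any place $P$, we have $\mathrm df/f=-\mathrm du_P/u_P$. This has valuation at least $D_P$, as $u_P\in\kappa_P^\times+\pi_P^{D_P+1}\cO_P$. Therefore $\deg D\leq2g_K-2$, proving (b).

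	If this class $[x]$ became trivial in $A_0$, we could choose $x\in V_0$. Then $f\in K^\times\cap V_0=\F_q^\times$ would be a $p$-th power, which we have excluded. This proves (c).
\end{proof}

\section{Class field theory}\label{sn:cft}

We use class field theory in the following form (see \cite[Chapter~VIII]{AT} and \cite[Chapter~XV, \S2]{Ser79}). The reciprocity map identifies $\Hom(\Gamma_K,G)$ with the group of continuous homomorphisms $\A_K^\times/K^\times\to G$, in such a way that $\varphi(\Gamma_{K_P}^v)=\varphi(U_P^{\lceil v\rceil})$ for all $v>0$.

The coefficient of $P$ in $\asc(\varphi)$ is thus the least integer $k\geq0$ with $\varphi(U_P^{k+1})=0$. Since $\varphi$ is continuous and kills the groups $\kappa_P^\times$, whose orders are prime to $p$, we obtain
\begin{equation}\label{eq:cft}
	\{\varphi\in\Hom(\Gamma_K,G):\asc(\varphi)\leq D\}=\Hom(A_D,G).
\end{equation}
This group is finite by \eqref{eq:order}. For any $\varphi$ in it, $p\varphi=\varphi\circ\theta_D$ is defined on $A_{\Dp}$. Taking $D=\asc(\varphi)$ gives the well-known inequality
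\begin{equation}\label{eq:inequality}
	p\asc(p\varphi)\leq\asc(\varphi).
\end{equation}
In the other direction, we can count the ways of dividing a given map by $p$:

\begin{lemma}\label{lem:lifts}
	Let $\psi\in\Hom(\Gamma_K,pG)$ and $D\geq p\asc(\psi)$, so that $\psi$ is defined on $A_{\Dp}$. The number of $\varphi\in\Hom(\Gamma_K,G)$ with $p\varphi=\psi$ and $\asc(\varphi)\leq D$ is
	\[
		|G[p]|\cdot q^{m\tau(D)}\cdot\varepsilon_D(\psi),
		\qquad\textnormal{where}\qquad
		\varepsilon_D(\psi):=
		\begin{cases}
			|S_D|^m&\textnormal{if }\psi(S_D)=0,\\
			0&\textnormal{otherwise.}
		\end{cases}
	\]
\end{lemma}
\begin{proof}
	If there is a solution $\varphi$, then $\psi=\varphi\circ\theta_D$ kills $S_D$. In that case, the solutions form a coset of $\Hom(A_D,G[p])$. By Lemma~\ref{lem:selmer}\ref{item:index}, their number is $[A_D:A_D^p]^m=|G[p]|\cdot q^{m\tau(D)}\cdot|S_D|^m$.

	Conversely, assume $\psi(S_D)=0$ and regard $\psi$ as a map on $A_D$. It kills $A_D[p]$, since this subgroup projects into $S_D$. Write $A_D$ as a product of cyclic groups; it suffices to construct $\varphi$ on each factor $\langle b\rangle$. If $b$ has finite order prime to $p$, then $\psi(b)=0$ and we take $\varphi(b):=0$. Otherwise, choose $g\in G$ with $pg=\psi(b)$ and put $\varphi(b):=g$. This is well defined: if $b$ has finite order $pn$, then $b^n\in A_D[p]$, so $png=\psi(b^n)=0$.
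\end{proof}

\section{Generating functions}

\subsection{The recursion}

Directly from the definition of the heights, we have
\begin{equation}\label{eq:heights}
	n_i(\varphi)=n_{i-1}(p\varphi)\quad\textnormal{for }i\geq1
	\qquad\textnormal{and}\qquad
	\deg\asc(\varphi)=\sum_{i=0}^{e-1}p^in_i(\varphi).
\end{equation}
By \eqref{eq:cft}, only finitely many $\varphi$ have given heights, and those with all heights zero form the group $\Hom(A_0,G)$ of order $|G|\cdot h(G)$. Adding an element of this group to $\varphi$ does not change $\varphi$ on $V_0$, so it changes none of the divisors $\asc(p^i\varphi)$. Hence
\begin{equation}\label{eq:integral}
	F_G\in\Z\llbracket X_0,\dots,X_{e-1}\rrbracket
	\qquad\textnormal{and}\qquad
	F_G(0,\dots,0)=h(G).
\end{equation}

We need just one Euler product, in one variable.

\begin{lemma}\label{lem:euler}
	We have
	\[
		L_m(X):=\sum_Eq^{m\tau(E)}X^{\deg E}
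		=\frac{Z(q^mX)\,Z(q^{m(p-1)}X^p)}{Z(q^{mp}X^p)}.
	\]
\end{lemma}
\begin{proof}
	Write $E_P=v+pw$ with $0\leq v<p$ and $w\geq0$, so that $E_P-\lfloor E_P/p\rfloor=v+(p-1)w$. With $Q:=q^{m\deg P}$ and $T:=X^{\deg P}$, the Euler factor of the sum at $P$ is
	\[
		\sum_{v=0}^{p-1}(QT)^v\sum_{w\geq0}(Q^{p-1}T^p)^w
		=\frac{1-Q^pT^p}{(1-QT)(1-Q^{p-1}T^p)}.
		\qedhere
	\]
\end{proof}

\begin{theorem}\label{thm:recursion}
	Let $e\geq1$ and put $Y_i:=q^{m(p-1)p^{i-1}}X_i$ for $1\leq i\leq e-1$. Then
	\[
		Z(X_0)\cdot F_G(X_0,\dots,X_{e-1})
		=L_m(X_0)\cdot F_{pG}(Y_1,\dots,Y_{e-1})+R_G(X_0,\dots,X_{e-1})
	\]
	for a polynomial $R_G$. If $X_i$ is given weight $p^i$, then every monomial occurring in $R_G$ has weight at most $2g_K-2$.
\end{theorem}
\begin{proof}
	For each $\varphi$, we can write $Z(X_0)=\sum_{D\geq\asc(\varphi)}X_0^{\deg(D-\asc(\varphi))}$. By \eqref{eq:heights}, this gives
	\[
		Z(X_0)\cdot F_G
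		=\frac1{|G|}\sum_{\varphi}\ \sum_{D\geq\asc(\varphi)}
		X_0^{\deg(D-p\asc(p\varphi))}\prod_{i=1}^{e-1}X_i^{n_{i-1}(p\varphi)}.
	\]
	The summand depends only on $\psi:=p\varphi$ and $D$, and we have $D\geq p\asc(\psi)$ by \eqref{eq:inequality}. Collecting terms with Lemma~\ref{lem:lifts} and using $|G|=|G[p]|\cdot|pG|$, we find
	\begin{equation}\label{eq:fibers}
		Z(X_0)\cdot F_G
		=\frac1{|pG|}\sum_{\psi\in\Hom(\Gamma_K,pG)}\ \sum_{D\geq p\asc(\psi)}\varepsilon_D(\psi)\,W(\psi,D),
	\end{equation}
	where
	\[
		W(\psi,D):=q^{m\tau(D)}X_0^{\deg(D-p\asc(\psi))}\prod_{i=1}^{e-1}X_i^{n_{i-1}(\psi)}.
	\]
	If $D=E+p\asc(\psi)$, then $\tau(D)=\tau(E)+(p-1)\deg\asc(\psi)$. Applying \eqref{eq:heights} to $\psi$, we see that $W(\psi,D)$ has weight $\deg D$ and that
	\[
		W(\psi,D)=q^{m\tau(E)}X_0^{\deg E}\prod_{i=1}^{e-1}Y_i^{n_{i-1}(\psi)}.
	\]
	Replacing every $\varepsilon_D(\psi)$ by $1$ therefore turns the right-hand side of \eqref{eq:fibers} into the product $L_m(X_0)\cdot F_{pG}(Y_1,\dots,Y_{e-1})$. The difference is
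	\begin{equation}\label{eq:remainder}
		R_G:=\frac1{|pG|}\sum_D\ \sum_{\psi\in\Hom(A_{\Dp},\,pG)}\bigl(\varepsilon_D(\psi)-1\bigr)\,W(\psi,D).
	\end{equation}
	By Lemma~\ref{lem:selmer}\ref{item:vanishing}, only the finitely many $D$ with $\deg D\leq2g_K-2$ contribute, and each inner sum is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
	Integrality is \eqref{eq:integral}. For $e=0$, we have $F_G=1$. For $e\geq1$, the group $pG$ has exponent $p^{e-1}$, so rationality follows from Theorem~\ref{thm:recursion} and Lemma~\ref{lem:euler} by induction on $e$.
\end{proof}

\subsection{The explicit formula}

To obtain the precise form of the theorem, we record two more properties of $R_G$ and then iterate the recursion.

\begin{lemma}\label{lem:remainder}
	Let $e\geq1$.
	\begin{enumalpha}
	\item
		The polynomial $R_G$ has integer coefficients and constant term $h(G)-h(pG)$.
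	\item
		If $h(G)=h(pG)$, then $R_G=0$.
	\end{enumalpha}
\end{lemma}
\begin{proof}
	Part (a) follows from Theorem~\ref{thm:recursion} and from \eqref{eq:integral} for $G$ and $pG$.

	For (b), let $N:=\Hom(A_0,pG)$, a group of order $|pG|\cdot h(pG)$. Comparing constant terms in \eqref{eq:fibers} shows that the average of $\varepsilon_0$ over $N$ is $h(G)/h(pG)=1$. In other words, the kernel of the restriction map $N\to\Hom(S_0,G)$ has index $|S_0|^m=|{\Hom(S_0,G)}|$, so this map is surjective. By Lemma~\ref{lem:selmer}\ref{item:embedding}, each $S_D$ is a direct factor of the vector space $S_0$, so $N\to\Hom(S_D,G)$ is surjective as well. Hence, in each coset of $N$ in $\Hom(A_{\Dp},pG)$, the proportion of maps killing $S_D$ is $|S_D|^{-m}$, and $\varepsilon_D$ has average $1$. Since $W(\psi,D)$ is constant on each coset, the inner sums in \eqref{eq:remainder} vanish.
\end{proof}

\begin{definition}
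	Let $\rho_i:=\dim_{\F_p}(p^iG)[p]$ and define
	\[
		d_0:=0,\qquad d_{i+1}:=pd_i+(p-1)\rho_i,\qquad c_i:=d_i+\rho_i.
	\]
	Using Lemma~\ref{lem:euler} for the second equality, we put
	\[
		H_i(X):=\frac{L_{\rho_i}(q^{d_i}X)}{Z(q^{d_i}X)}
		=\frac{Z(q^{c_i}X)\,Z(q^{d_{i+1}}X^p)}{Z(q^{pc_i}X^p)\,Z(q^{d_i}X)}.
	\]
\end{definition}

\begin{remark}
	For $G=\prod_{j=1}^e(\Z/p^j\Z)^{m_j}$, we have $\rho_i=\sum_{j>i}m_j$, and induction on $i$ gives $d_i=\sum_jm_j(p^i-p^{\max(i-j,0)})$. So $c_i$ and $d_i$ are the integers of \cite[Definition~4.7]{Gun26b}.
\end{remark}

\begin{theorem}[cf.\ Theorem~\ref{thm:intro-main}]\label{thm:main}
	There are polynomials $B_r\in\Z[X_r,\dots,X_{e-1}]$ such that
	\[
		F_G(X_0,\dots,X_{e-1})
		=\prod_{i=0}^{e-1}H_i(X_i)
		+\sum_{r=0}^{e-1}\Biggl(\prod_{i=0}^{r-1}H_i(X_i)\Biggr)\frac{B_r(X_r,\dots,X_{e-1})}{Z(q^{d_r}X_r)}.
	\]
	The constant term of $B_r$ is $b_r:=h(p^rG)-h(p^{r+1}G)\geq0$, and $B_r=0$ if $b_r=0$. If $X_{r+i}$ is given weight $p^i$, then every monomial occurring in $B_r$ has weight at most $2g_K-2$. In particular, $B_r=b_r$ if $g_K\leq1$.
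\end{theorem}
\begin{proof}
	For $0\leq r<e$, let $\Phi_r$ and $B_r$ be the results of evaluating $F_{p^rG}$ and $R_{p^rG}$ at
	\[
		\bigl(q^{d_r}X_r,\ q^{pd_r}X_{r+1},\ \dots,\ q^{p^{e-1-r}d_r}X_{e-1}\bigr),
	\]
	and let $\Phi_e:=1$. Then $\Phi_0=F_G$. Since $\rho_r(p-1)p^{i-1}+p^id_r=p^{i-1}d_{r+1}$, Theorem~\ref{thm:recursion} for the group $p^rG$ becomes
	\[
		\Phi_r=H_r(X_r)\cdot\Phi_{r+1}+\frac{B_r}{Z(q^{d_r}X_r)}.
	\]
	Combining these $e$ equations gives the formula. The claims about $B_r$ follow from Theorem~\ref{thm:recursion} and Lemma~\ref{lem:remainder}.
\end{proof}

The formulation in \cite{Gun26b} follows by splitting the $r$-th summand into $b_r$ pieces.

\begin{corollary}[{\cite[Theorem~6.3]{Gun26b}}]\label{cor:characters}
	One can attach to each nontrivial character $\chi$ of $\Ext^1_\Z(\Pic_K^0,G)$ an integer $0\leq r_\chi<e$ and a polynomial $B_\chi\in\Z[X_{r_\chi},\dots,X_{e-1}]$ with constant term $1$, equal to $1$ if $g_K\leq1$, such that
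	\[
		F_G(X_0,\dots,X_{e-1})
		=\prod_{i=0}^{e-1}H_i(X_i)
		+\sum_{\chi\neq1}\Biggl(\prod_{i=0}^{r_\chi-1}H_i(X_i)\Biggr)\frac{B_\chi(X_{r_\chi},\dots,X_{e-1})}{Z(q^{d_{r_\chi}}X_{r_\chi})}.
	\]
\end{corollary}
\begin{proof}
	The groups $\Ext^1_\Z(\Z/n\Z,G)\simeq G/nG$ and $\Hom(\Z/n\Z,G)\simeq G[n]$ have the same order, so there are $h(G)-1=b_0+\dots+b_{e-1}$ nontrivial characters. For each $r$, assign the value $r_\chi=r$ to $b_r$ of them. If $b_r>0$, take $B_\chi:=B_r-b_r+1$ for one of these and $B_\chi:=1$ for the others. Then $\sum_{\chi:\,r_\chi=r}B_\chi=B_r$. This equation also holds if $b_r=0$, as then $B_r=0$.
\end{proof}

\begin{remark}
	The statement does not determine the individual polynomials $B_\chi$, and ours need not be those constructed in the proof in \cite{Gun26b}.
\end{remark}

\begin{example}
	For $G=(\Z/p\Z)^m$, only $\psi=0$ occurs in \eqref{eq:remainder}, so
	\[
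		F_G(X)=H_0(X)+\frac1{Z(X)}\sum_{\deg D\leq2g_K-2}\bigl(|S_D|^m-1\bigr)\,q^{m\tau(D)}X^{\deg D}.
	\]
	For $g_K=m=1$, the sum equals $|{\Pic_K[p]}|-1$, in agreement with \cite[Example~6.4]{Gun26b}.
\end{example}

\section{Poles and coefficient asymptotics}

The multivariate asymptotics in \cite[Theorem~7.3]{Gun26b} are deduced there from the formula in Corollary~\ref{cor:characters}, and we do not repeat that deduction. The single-variable count can be read off from the recursion without them. Recall that the Euler product for $Z(X)$ converges absolutely for $|X|<q^{-1}$, so $Z$ has no zeros or poles there and is positive on $[0,q^{-1})$. On the circle $|X|=q^{-1}$, it has just one pole, at $q^{-1}$, which is simple with negative residue \cite[Chapter~5]{Sti09}.

\begin{theorem}[cf.\ Theorem~\ref{thm:intro-asc}]\label{thm:asc}
	Let $G\neq0$ and $a:=1+m$, and put
	\[
		\Fasc_G(X):=\frac1{|G|}\sum_{\varphi\in\Hom(\Gamma_K,G)}X^{\deg\asc(\varphi)}.
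	\]
	\begin{enumalpha}
	\item
		We have $\Fasc_G(X)=F_G(X,X^p,\dots,X^{p^{e-1}})$, and this is a rational function.
	\item
		In the disc $|X|\leq q^{-a}$, it has exactly one pole. This pole is at $q^{-a}$ and is simple with negative residue.
	\item
		For some $C>0$, the number of $\varphi$ with $\deg\asc(\varphi)=n$ is asymptotic to $Cq^{an}$ as $n\to\infty$.
	\end{enumalpha}
\end{theorem}
\begin{proof}
	The equality in (a) follows from \eqref{eq:heights}. Theorem~\ref{thm:recursion} thus specializes to
	\[
		\Fasc_G(X)=H_0(X)\cdot\Fasc_{pG}\bigl(q^{m(p-1)}X^p\bigr)+\frac{R_G(X,X^p,\dots,X^{p^{e-1}})}{Z(X)},
	\]
	where $\Fasc_{pG}=1$ if $pG=0$. Rationality follows by induction on $e$.

	We prove (b) by the same induction. For $|X|\leq q^{-a}$, we have
	\[
		|X|<q^{-1},\qquad|q^{mp}X^p|\leq q^{-p}<q^{-1},\qquad|q^{m(p-1)}X^p|\leq q^{-p-m}<q^{-a}.
	\]
	So the second summand is holomorphic on this disc, and the only pole of $H_0$ there is the simple pole of $Z(q^mX)$ at $q^{-a}$, where $H_0$ has negative residue. Since $\dim_{\F_p}(pG)[p]\leq m$, the series $\Fasc_{pG}$ has radius of convergence at least $q^{-a}$ by induction. The factor $\Fasc_{pG}(q^{m(p-1)}X^p)$ is therefore holomorphic on the disc. It is positive at $q^{-a}$, having nonnegative coefficients and a positive constant term. This proves (b).

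	By (b), there is a $C>0$ such that $|G|\cdot\Fasc_G(X)-C/(1-q^aX)$ has radius of convergence larger than $q^{-a}$. Its $n$-th coefficient is then $o(q^{an})$, which gives (c).
\end{proof}

\end{document}
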